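\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ot}{\tilde O}

\begin{document}
\title{Approximate Distance Oracles for Vertex-Labeled\\ Planar Digraphs under Arc Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
A vertex-labeled distance oracle estimates the distance from a given vertex to the nearest vertex with a given label. The known oracles for directed planar graphs let the labels change but keep the graph fixed. We give a deterministic $(1+\eps)$-approximate oracle that also supports insertions and deletions of arcs. For any $q$ between $1$ and $n$, it has query time $q\cdot n^{o(1)}$ and amortized update time $n^{1+o(1)}/q$. In particular, both can be $n^{1/2+o(1)}$. A polynomial improvement of both bounds, even on forests, would give a polynomial speedup for online matrix-vector multiplication. Our main tool is a $(1+\eps)$-approximate vertex-to-vertex oracle for directed planar graphs that supports arbitrary changes of arc lengths in $n^{1/2+o(1)}$ worst-case time and answers any query in $n^{o(1)}$ time.

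\section{Introduction}
Suppose that a patient must be taken to the nearest hospital with a free bed in a certain ward. Beds fill up and become free during the day. The roads change as well: a bridge is closed, traffic builds up in one direction, a lane is reversed. We model the roads by a directed planar graph, and the service available at a location by a label. The task is to estimate the distance from a vertex to a label while both the labels and the arcs change.

Laish and Mozes~\cite{LM} showed that label changes alone can be handled in polylogarithmic time. Their oracles rest on shortest path separators and on precomputed distances to them, and a single arc update may invalidate almost all of this information. In this paper we remove the assumption that the graph is fixed.

\subsection{Related Work}
Thorup~\cite{Thorup} gave a static stretch-$(1+\eps)$ vertex-to-vertex oracle for directed planar graphs. Static vertex-labeled oracles with the same stretch are due to Li, Ma and Ning~\cite{LMN} for undirected planar graphs and to Mozes and Skop~\cite{MS} for directed ones. Evald, Fredslund-Hansen and Wulff-Nilsen~\cite{EFW} gave a static exact oracle.

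Under edge updates, approximate vertex-to-vertex distances in \emph{undirected} planar graphs can be maintained in $\Ot(\sqrt n)$ time per operation~\cite{ACG}, and even in $n^{o(1)}$ amortized time~\cite{FGPP}. For directed planar graphs, the best published online bound that we know of is the $\Ot(n^{2/3})$ bound of Fakcharoenphol and Rao~\cite{FR}, which holds for exact distances. It improves to $\Ot(\sqrt n)$ if the length changes are known in advance~\cite{DPW}. Polylogarithmic query time is available from a single source, with $\Ot(n^{2/3})$ update time~\cite{CK,MP}. Even for reachability, the published online bounds are $\Ot(\sqrt n)$ per update and query with a fixed embedding~\cite{DS}, and $O(n^{0.664})$ without one~\cite{KW}.

Probst~\cite{Probst} showed that labels together with edge updates encode online Boolean matrix-vector multiplication (OMv)~\cite{HKNS}, already on forests. Given a matrix with $q$ columns and $n/q$ rows, represent each column by a path whose vertices are labeled with the rows where the column has a $1$. To multiply by a vector, join a source to the selected paths and query every label. This takes $O(q)$ updates and $n/q$ queries. Several related hardness conjectures were recently refuted~\cite{AV}, so we regard this as a reduction rather than as a proof of impossibility.

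\subsection{Our results and techniques}
Our main result (Theorem~\ref{thm:main}) is a stretch-$(1+\eps)$ vertex-labeled oracle for directed planar graphs that supports label changes and all arc updates that preserve planarity. Up to $n^{o(1)}$ factors, its update time is $n/q$ and its query time is $q$, for any $q$. This matches Probst's reduction along the whole tradeoff.

A labeled query is answered by about $q$ vertex-to-vertex queries, so these must be very fast. Theorem~\ref{thm:vv} answers them in $n^{o(1)}$ time, with $n^{1/2+o(1)}$ time per length change. We know of no published all-pairs oracle for planar digraphs with strongly sublinear update time and query time polynomially below $\sqrt n$, even for reachability.

\begin{table}[h]
\centering\small
\caption{Online oracles for directed planar graphs, for fixed $\eps$ and polynomial lengths}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & Queries & Updates & Query time & Update time\\\hline\hline
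\cite{DS} & reachability & arcs, fixed embedding & $\Ot(\sqrt n)$ & $\Ot(\sqrt n)$\\\hline
\cite{KW} & reachability & arcs & $O(n^{0.664})$ & $O(n^{0.664})$\\\hline
\cite{FR} & exact, to a vertex & lengths & $\Ot(n^{2/3})$ & $\Ot(n^{2/3})$\\\hline
Section~\ref{sec:vv} & $1+\eps$, to a vertex & lengths & $n^{o(1)}$ & $n^{1/2+o(1)}$\\\hline
\cite{LM} & $1+\eps$, to a label & labels & $\Ot(1)$ & $\Ot(1)$\\\hline
Section~\ref{sec:lab} & $1+\eps$, to a label & labels and arcs & $q\cdot n^{o(1)}$ & $n^{1+o(1)}/q$\\\hline
\end{tabular}
\end{table}

In Section~\ref{sec:vv} we decompose the graph by cycle separators. After an update we recompute hubs for the paths that meet each affected separator. We can only afford to work on a compressed graph of size about $\sqrt n$. This graph is not planar, and in general cannot be made planar~\cite{KW}, so Thorup's separators are unavailable. Instead, we split the separator into sections and repeatedly look for a vertex joined by short paths to three of them. We place hubs on these paths and discard everything that touches them. As planar graphs exclude $K_{3,3}$, this happens at most twice per triple. The sections can then be ordered so that each vertex takes part in the recursion for only $O(\log n)$ of them.

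The placement of hubs on one path adapts Thorup's construction of connections~\cite{Thorup}. The ordering step uses the notion of weak reachability~\cite{KY} and the harmonic sum behind Cohen's least-element lists~\cite{Cohen}, made deterministic by reweighting as in~\cite{Welzl}. Limiting a multiplicative loss by using few levels is a common device; see, e.g.,~\cite{FGPP}.

In Section~\ref{sec:lab} we keep a shortest path decomposition of a recent snapshot of the graph, an idea used in~\cite{ACG} for undirected graphs without labels. After $q$ updates the snapshot falls into about $q$ intact regions and intact separator subpaths. We estimate the distances to the subpaths dynamically, and finish the trip to the label with static oracles.

\section{Preliminaries}
Let $G$ be a directed planar graph with $n$ vertices and $O(n)$ arcs. Arc lengths are integers in $[1,N]$, or $\infty$ for an absent arc. We write $|R|$ for the length of a walk $R$, $\delta_G(u,v)$ for the $u$-to-$v$ distance, and $\delta_G(u,\lambda)$ for the minimum of $\delta_G(u,v)$ over the vertices $v$ with label $\lambda$. Each vertex has one label. An estimate of a distance $\delta$ has \emph{stretch} $1+\eps$ if it lies in $[\delta,(1+\eps)\delta]$.

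We assume that $\eps\le1/10$ and that $\eps^{-1}$ and $\log N$ are at most $2^{O(\sqrt{\log n})}$. The notation $O^*(\cdot)$ hides a factor of
\[2^{O(\log^{3/4}n\,\log\log n)}=n^{o(1)}.\]
Here $n$ is always the size of the input, also when a construction is applied to a smaller graph.

Where needed, we may assume that $G$ has degree at most $3$. Replace each vertex by a directed cycle with one vertex per incident arc, and let one of these represent it. If there are $m$ cycle arcs, give them length $1$ and multiply the other lengths by $\lceil m/\eps\rceil$. After scaling back, distances grow by a factor of at most $1+\eps$.

We store walks as persistent balanced trees over their arcs. Concatenation, extraction of a subwalk, and access to the $i$th vertex and its prefix length take $O(\log nN)$ time, since all our walks have length polynomial in $nN$.

\begin{definition}[Hub labeling, cf.~\cite{CHKZ}]
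A \emph{hub labeling} of a digraph $H$ gives each vertex $v$ a list $\Out(v)$ of walks that start at $v$ and a list $\In(v)$ of walks that end at $v$. Both contain the empty walk. The other end of a walk is its \emph{hub}. Let $\tilde\delta(u,v)$ be the minimum of $|R|+|R'|$ over $R\in\Out(u)$ and $R'\in\In(v)$ with the same hub. The labeling has stretch $1+\eta$ if $\tilde\delta(u,v)\le(1+\eta)\delta_H(u,v)$ for all $u,v$.
\end{definition}

\subsection{Existing techniques}
\begin{lemma}[Miller~\cite{Miller}]\label{lem:miller}
In a planar triangulation with $m$ vertices one can find, in linear time, a simple cycle with $O(\sqrt m)$ vertices that has at most $2m/3$ vertices strictly on each side.
\end{lemma}

\begin{lemma}[Thorup~{\cite[Lemma 3.2]{Thorup}}]\label{lem:layers}
Given $\alpha$, one can construct in nearly linear time a family of planar digraphs of total size $O(n)$, each consisting of a subgraph of $G$ and an extra root vertex, such that:
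\begin{enumerate}
\item Each vertex of $G$ is in at most three of the subgraphs, and each directed path of $G$ of length at most $\alpha$ is contained in one of them.
\item Each graph has a spanning tree in which every root path, without the root, splits into at most three directed paths of length at most $\alpha$.
\end{enumerate}
\end{lemma}
We call these graphs \emph{$\alpha$-layered}. We use the first property for paths that need not be shortest, so we recall why it holds. Arcs longer than $\alpha$ are dropped. Starting from one vertex in each component, layers are formed alternately from the new vertices within distance $\alpha$ from, and within distance $\alpha$ to, the earlier layers. A path of length at most $\alpha$ whose lowest layer is $i$ therefore stays in layers $i,i+1,i+2$. Each graph consists of three consecutive layers, with all earlier ones contracted into the root.

\section{Vertex-to-Vertex Oracle With Subpolynomial Query}\label{sec:vv}
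We maintain a hub labeling whose lists are generated on demand. The basic step extends a labeling to paths that meet a separator.

Let $H$ be a planar digraph and let $S\subseteq V(H)$. Suppose that $H-S$ has a hub labeling of stretch $1+\eta$ in which any list can be generated in time $\ell$. Assume that $10\le\eta^{-1}\le2^{O(\sqrt{\log n})}$. We give the vertices of $S$ lists that contain only the empty walk, and write $\tilde\delta$ for the resulting estimates. Throughout this section, $\mu$ stands for quantities bounded by $2^{O(\sqrt{\log n}\log\log n)}$, independently of $\ell$.

\begin{definition}
A \emph{link} is a walk that is either a single arc of $H$ or lies in $H-S$. A \emph{network} $\cN$ consists of a set of vertices of $H$, called \emph{sites}, and a set of links between sites. Its size $|\cN|$ is the number of sites and links.
\end{definition}
We treat $\cN$ as a weighted digraph, and its walks also as walks in $H$. Links may intersect each other, but a vertex of $S$ can occur on a link only as an endpoint.

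\subsection{Cutting a network along a path}
Fix $\alpha\le4nN$, and assume that all links have length at most $\alpha$. Let $\pi$ be a simple path of $\cN$ of length at most $\alpha$. Write it as a walk $z_0,\dots,z_M$ in $H$, and let $t_p$ be the length of its prefix up to $z_p$. An index $p$ is a \emph{joint} if a link of $\pi$ starts or ends there. There are $O(|\cN|)$ joints, while $M$ may be as large as $\alpha$.

An \emph{exit route} from $p$ is a walk from $z_p$ to a site that is empty or lies in $H-S$, followed by a walk of $\cN$. The \emph{sites of the route} are those of the latter walk. An \emph{entry route} to $p$ is defined symmetrically.

\begin{lemma}\label{lem:portals}
In $\mu\ell|\cN|$ time one can select, for every site $v$, $O(\eta^{-1}\log nN)$ exit routes to $v$ with the following property. For every exit route $R$ from $p$ to $v$ with $|R|\le2\alpha$, there is a selected route $R'$ from some $p'\ge p$ to $v$ with
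\[t_{p'}+|R'|\le t_p+|R|+4\eta\alpha.\]
The symmetric statement holds for entry routes.
\end{lemma}
\begin{proof}
We use a recursive procedure. A call receives indices $a<b$, a set $W$ of sites, and functions $\phi_a\le\phi_b$ on $W$. In the first call $a=-1$, $b=M+1$, $W$ contains all sites, $\phi_{-1}=0$ and $\phi_{M+1}=4\alpha$.

The call first discards from $W$ every $v$ with $\phi_b(v)-\phi_a(v)\le\eta\alpha$. It stops if $W$ is now empty or $b=a+1$. Otherwise let $m=\lfloor(a+b)/2\rfloor$, let $W_m$ be the remaining set, and let $J$ consist of $m$ and the joints in $(m,b)$. For $v\in W_m$ compute
\[D_m(v)=\min_{j\in J,\;c\in W_m}\bigl(t_j+\tilde\delta(z_j,c)+\delta_{\cN[W_m]}(c,v)\bigr).\]
If $D_m(v)<4\alpha$, select the exit route from $j$ that attains the minimum. Set
\[\phi_m=\max\{\phi_a,\min\{D_m,\phi_b\}\},\]
and recurse on $(a,m)$ and on $(m,b)$, both with the set $W_m$.

Since $\phi_a\le\phi_m\le\phi_b$, the values $\phi_m(v)$ of a fixed site are nondecreasing in $m$. Hence $v$ survives the discarding in at most $4/\eta$ calls at each of the $O(\log nN)$ depths. This bounds the number of selected routes. To compute $D_m$, we find the best $j$ for each hub by scanning the lists $\Out(z_j)$, then scan the lists $\In(c)$, and then run Dijkstra's algorithm. The intervals $(m,b)$ at one depth are disjoint, so the time bound follows.

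For correctness we use three facts about a call that processes $m$.
\begin{enumerate}
\item[(i)] $\phi_m(v)\le\phi_m(c)+\delta_{\cN[W_m]}(c,v)$. Indeed, this inequality holds for $D_m$, holds inductively for $\phi_a$ and $\phi_b$, and is preserved by minima and maxima.
\item[(ii)] If $\phi_m(v)<4\alpha$, then some selected route $R'$ from $p'\ge m$ to $v$ has $t_{p'}+|R'|\le\phi_m(v)$. This follows by induction from $\phi_m\ge\min\{D_m,\phi_b\}$.
\item[(iii)] Let $R$ be an exit route from $p\in[m,b)$ to $v$, with $|R|\le2\alpha$ and all its sites in $W_m$. Then $D_m(v)$ and $\phi_m(v)$ are at most $t_p+|R|+3\eta\alpha$.
\end{enumerate}
To prove (iii), let $j$ be the largest element of $J$ with $j\le p$, and let $c$ be the first site of $R$. If $j<p$, then $p$ is interior to a link of $\pi$ that contains $z_j,\dots,z_p$, and this link lies in $H-S$. In either case, the walk from $z_j$ through $z_p$ to $c$ is empty or lies in $H-S$, and has length at most $3\alpha$. So $\tilde\delta(z_j,c)$ exceeds its length by at most $3\eta\alpha$, which gives the bound on $D_m(v)$. The same bound holds for $\phi_a(v)$ by induction, and hence for $\phi_m(v)$.

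Now let $R$ be as in the lemma, and follow the calls with $a<p<b$. If no site of $R$ is ever discarded in them, then $p$ is processed, and the bound on $D_p(v)$ in (iii) finishes the proof. Otherwise consider the first of these calls that discards a site $c$ of $R$. All sites of $R$ were present when $\phi_a$ and $\phi_b$ were defined. Let $\rho$ be the length of $R$ from $c$ on. By (i) and (iii),
\[\phi_b(v)\le\phi_b(c)+\rho\le\phi_a(c)+\eta\alpha+\rho\le t_p+|R|+4\eta\alpha<4\alpha.\]
Now (ii) gives the required route.
\end{proof}

For sites $u,v$, let $\delta_\pi(u,v)$ be the minimum of $|R|+t_{p'}-t_p+|R'|$ over the selected entry routes $R$ from $u$ to $p$ and selected exit routes $R'$ from $p'$ to $v$ with $p\le p'$.

We record $\delta_\pi$ by hubs, using the usual midpoint trick. Consider the implicit balanced binary search tree on $0,\dots,M$. Extend each selected entry route to $p$ along $\pi$ to $z_m$, for every ancestor $m\ge p$ of $p$, including $p$ itself. Put these walks in a list $\Out^+(u)$. Symmetrically, extend each selected exit route from $p'$ backwards to the ancestors $m\le p'$, and put these walks in $\In^+(v)$. The lowest common ancestor of $p\le p'$ lies between them. So the new lists give an estimate of at most $\delta_\pi(u,v)$, and each site receives $O(\eta^{-1}\log^2nN)$ walks.

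To \emph{cut along $\pi$} means to add these walks, and to mark as \emph{removed} every link $e$, from $u$ to $v$ say, with $\delta_\pi(u,v)\le|e|+8\eta\alpha$.

\begin{lemma}\label{lem:cut}
Cutting along $\pi$ removes every link that shares a vertex of $H$ with $\pi$. If an $x$-to-$y$ walk of $\cN$ of length $\Delta\le\alpha$ uses a link removed by this cut, then $\delta_\pi(x,y)\le\Delta+16\eta\alpha$.
\end{lemma}
\begin{proof}
A link through $z_p$ splits into an entry route to $p$ and an exit route from $p$. Applying Lemma~\ref{lem:portals} to both proves the first claim. For the second, replace the removed link by the walk that attains $\delta_\pi$ between its ends. The result has length at most $\Delta+8\eta\alpha\le2\alpha$. It consists of an entry route from $x$, a subwalk of $\pi$, and an exit route to $y$. Apply Lemma~\ref{lem:portals} to these two routes.
\end{proof}

\subsection{Covering the walks that meet a separator}
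Let $A$ be a simple path in some planar supergraph of the undirected graph underlying $H$, with $V(A)\subseteq S$. Its edges need not be arcs of $H$. We describe a procedure $\mathrm{Cover}(\cN,A)$ that provides hubs for all walks of $\cN$ of length at most $\alpha$ that meet $A$. Let $K=2^{\lceil\sqrt{\log n}\rceil}$.

If $A$ contains no site, there is nothing to do. If $A$ is a single site, we compute shortest paths of $\cN$ to and from it, and add those of length at most $\alpha$ to the lists. Otherwise we split $A$ into $k\le K$ vertex-disjoint subpaths $A_1,\dots,A_k$ with at most $\lceil|V(A)|/K\rceil$ vertices each. We call them \emph{sections}.

\begin{definition}
Let $i\in B\subseteq\{1,\dots,k\}$. A site $v$ is \emph{$(i,B)$-attached} if some path of length at most $\alpha$, from $v$ to $A_i$ or from $A_i$ to $v$, uses only unremoved links and avoids $A_j$ for all $j\in B\setminus\{i\}$.
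\end{definition}

The procedure has two stages. The first goes over all sets $B$ of three indices. As long as some site is $(i,B)$-attached for all three $i\in B$, we take a shortest witnessing path for each $i$ and cut along these three paths. We call their union a \emph{tripod}. Lemma~\ref{lem:portals} is always applied to the network as it was at the start of the call.

\begin{lemma}\label{lem:tripod}
At most two tripods are found for each $B$. After the first stage, for every site $v$ and every index set $B$ of any size, $v$ is $(i,B)$-attached for at most two indices $i$.
\end{lemma}
\begin{proof}
Consider a tripod for a triple $B$, as a subgraph of $H$. Its center is in none of the three sections, since it lies on all three paths. Each path meets the three sections only at its other end, because vertices of $S$ are not interior to links. Hence the tripod without these three ends is connected, is disjoint from the three sections, and is adjacent to each of them. By Lemma~\ref{lem:cut}, each tripod is vertex-disjoint from all earlier ones. Three tripods and the three sections would thus form a $K_{3,3}$ minor in a planar graph.

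A site attached for three indices of some set is also attached with respect to that triple. No such site remained when the triple was finished, and removing more links cannot create one.
\end{proof}

The second stage starts with $B=\{1,\dots,k\}$ and with weight $1$ on every site. While $B$ is not empty, it chooses the $i\in B$ for which the $(i,B)$-attached sites have the least total weight. It calls this set of sites $V_i$, doubles their weights, and deletes $i$ from $B$. Finally, it calls $\mathrm{Cover}(\cN[V_i],A_i)$ for every $i$.

\begin{lemma}\label{lem:order}
Each site belongs to $O(\log n)$ of the sets $V_i$. Every walk of length at most $\alpha$ that meets $A$ and uses only unremoved links meets $A_i$ and lies in $\cN[V_i]$, for some $i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tripod}, the chosen set carries at most a $2/|B|$ fraction of the total weight. The total weight therefore grows by a factor of at most
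\[\prod_{j=1}^k(1+2/j)=(k+1)(k+2)/2,\]
and stays polynomial in $n$. A site that lies in $c$ sets has weight $2^c$, so $c=O(\log n)$.

Among the sections met by the walk, let $A_i$ be the one whose index is deleted last. When $i$ is chosen, the walk avoids all other sections indexed by $B$. Each of its sites is joined to $A_i$, in one direction or the other, by a part of the walk. So all its sites are in $V_i$.
\end{proof}

\begin{lemma}\label{lem:cover}
Given a network $\cN$ and a path $A$ as above, one can compute in $\mu\ell|\cN|$ time lists $\Out^+$ and $\In^+$ of at most $\mu$ walks per site with the following property. If an $x$-to-$y$ walk of $\cN$ of length $\Delta\in[1,2nN]$ meets $A$, then $\Out^+(x)$ and $\In^+(y)$ contain walks with a common hub and total length at most $(1+32\eta)\Delta$.
\end{lemma}
\begin{proof}
Run $\mathrm{Cover}$ for every power of two $\alpha\le4nN$, on the links of length at most $\alpha$. Consider the run with $\Delta\le\alpha<2\Delta$. In each call that contains the walk, either a link of the walk is removed, or the walk passes to a recursive call by Lemma~\ref{lem:order}. In the first case Lemma~\ref{lem:cut} gives an estimate of at most $\Delta+16\eta\alpha$. If this never happens, the walk reaches a call with a single site, which gives at most $\Delta$.

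The recursion has depth $O(\sqrt{\log n})$. By Lemma~\ref{lem:order}, each site, and hence each link, takes part in $(\log n)^{O(\sqrt{\log n})}$ calls. Each call makes $O(K^3)$ cuts and $O(K^3)$ further runs of Dijkstra's algorithm. The bounds follow from Lemma~\ref{lem:portals}.
\end{proof}

\subsection{The data structure}
Assume that $G$ has degree at most $3$. We build a binary decomposition tree $\mathcal T_G$, which does not depend on the lengths. Each node $r$ has an induced subgraph $G_r$, and the root has $G$. We triangulate $G_r$ and find a cycle $C_r$ by Lemma~\ref{lem:miller}. The children of $r$ receive the subgraphs induced by the vertices strictly on the two sides of $C_r$. If $G_r$ has at most three vertices, then $r$ is a leaf and $C_r$ is a path through all of them. The depth is $O(\log n)$.

Each use of Lemma~\ref{lem:cover} multiplies the list sizes by $\mu$, so we cannot nest it at every depth. Let $\kappa=\lceil\log^{3/4}n\rceil$. \emph{Tier $j$} consists of the nodes at depths $j\kappa,\dots,(j+1)\kappa-1$, and those at depth $j\kappa$ are its \emph{heads}. There are $O(\log^{1/4}n)$ tiers. For each head $h$ of tier $j$ we maintain a hub labeling of $G_h$ with stretch $1+\eta_j$, where $\eta_j=\eps/40^j$.

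Let $r$ be any node of tier $j$. Let $S_r$ be the union of $V(C_{r'})$ over $r$ and its descendants $r'$ in tier $j$. Then $|S_r|=O(2^\kappa\sqrt{|V(G_r)|})$. The graph $G_r-S_r$ is a disjoint union of graphs of heads of tier $j+1$, so it has a hub labeling of stretch $1+\eta_{j+1}$. We denote its lists by $\Out'$ and $\In'$. As before, the lists of vertices in $S_r$ contain only the empty walk.

Let $T_r$ consist of $S_r$ and its neighbors in $G_r$. The links of the network $\cN_r$ are the arcs of $G_r$ of finite length with an end in $S_r$, and the nonempty walks in $\Out'(c)$ and $\In'(c)$ for $c\in T_r$. Its sites are $T_r$ and the ends of the links. We apply Lemma~\ref{lem:cover} to $\cN_r$, with $H=G_r$, $S=S_r$, $\eta=\eta_{j+1}$, and $A$ a spanning path of $C_r$. The resulting lists $\Out^+_r$ and $\In^+_r$ are stored at $r$.

\subsubsection{Query$(x,y)$}
Let $h$ be a head and let $x\in V(G_h)$. To generate the list $\Out(x)$ of $G_h$, we first generate $\Out'(x)$ recursively and copy it. Next we go over the at most $\kappa$ nodes $r$ in the tier of $h$ with $x\in V(G_r)$. For every $R\in\Out'(x)$ whose hub $g$ is a site of $\cN_r$, and every $R'\in\Out^+_r(g)$, we add the concatenation $RR'$. The list $\In(y)$ is generated symmetrically. A query generates the two lists at the root and returns $\tilde\delta(x,y)$.

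\begin{lemma}
For every head $h$ of tier $j$, these lists form a hub labeling of $G_h$ with stretch $1+\eta_j$.
\end{lemma}
\begin{proof}
We use induction from the deepest tier, and write $\eta=\eta_{j+1}$. Let $P$ be a shortest $x$-to-$y$ path in $G_h$, with $x\ne y$. If $P$ avoids $S_h$, then $\Out'(x)$ and $\In'(y)$ suffice. Otherwise let $r$ be the shallowest node whose separator $C_r$ meets $P$. Then $r$ is in tier $j$, and $P$ lies in $G_r$.

Replace every maximal subpath of $P$ in $G_r-S_r$ by the two walks through a common hub that approximate it. This stretches $P$ by at most $1+\eta$. If $x\in S_r$, let $g=x$, and otherwise let $g$ be the hub used for the first subpath. Define $g'$ likewise for $y$. Every end of a replaced subpath, other than $x$ and $y$, lies in $T_r$. So the new walk consists of a walk in $\Out'(x)$, a $g$-to-$g'$ walk of $\cN_r$ that meets $C_r$, and a walk in $\In'(y)$. Lemma~\ref{lem:cover}, applied to the middle part, gives stretch at most $(1+\eta)(1+32\eta)\le1+40\eta$.
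\end{proof}

\subsubsection{Update}
The data stored at $r$ depend only on $G_r$. The nodes whose graphs contain a given arc form a path from the root of $\mathcal T_G$. When the length of the arc changes, we recompute their networks and lists from the bottom up.

\begin{lemma}
On a graph with $m\le n$ vertices, generating a list takes $O^*(1)$ time, an update takes $O^*(\sqrt m)$ time, and the construction takes $O^*(m)$ time and space.
\end{lemma}
\begin{proof}
Each tier multiplies the size of a list by at most $1+\kappa\mu$. There are $O(\log^{1/4}n)$ tiers, so sizes and generation times are $O^*(1)$. Hence $|\cN_r|=O^*(|T_r|)$, and processing $r$ takes $O^*(|T_r|)$ time. An update processes $O(\log n)$ nodes, each with $|T_r|=O(2^\kappa\sqrt m)$. For the construction, note that the sets $T_r$ at one depth are disjoint.
\end{proof}

After rescaling $\eps$ to account for the degree reduction, we obtain the following theorem.

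\begin{theorem}\label{thm:vv}
For a directed planar graph with $m\le n$ vertices, there is a deterministic stretch-$(1+\eps)$ distance oracle with $O^*(1)$ query time that supports setting the length of any arc to any value in $\{1,\dots,N,\infty\}$ in $O^*(\sqrt m)$ worst-case time. It is constructed in $O^*(m)$ time and space. Its answers come from a hub labeling whose lists can be generated in $O^*(1)$ time.
\end{theorem}

\section{Vertex-Labeled Oracle}\label{sec:lab}
We now allow label changes and arbitrary insertions and deletions of arcs, provided that the graph stays planar. A length change is a deletion followed by an insertion. Fix an integer $q\in[1,n]$. We divide the updates into \emph{phases} of $q$ updates each. Let $G_0$ be the graph at the start of the phase, and let $G$ be the current graph.

\subsection{Distances from one source}
\begin{lemma}\label{lem:source}
With $O^*(n)$ time at the start of a phase and $O^*(n/q)$ time per update, one can support the following. Given a vertex $u$, after $O^*(q)$ time, a stretch-$(1+\eps)$ estimate $d(v)$ of $\delta_G(u,v)$ can be obtained for any $v$ in $O^*(1)$ time.
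\end{lemma}
\begin{proof}
Apply the degree reduction to $G_0$. Inserted arcs will join representatives. Let $s=\lceil n/q\rceil^2$. Recursive separation yields $O(n/\sqrt s)=O(q)$ vertices whose removal leaves components with $O(s)$ vertices~\cite{Fred}. Let $Y$ consist of the arcs at these vertices and the arcs inserted during the phase, so $|Y|=O(q)$. We keep $Y$ explicitly and maintain Theorem~\ref{thm:vv} on each component of the remaining graph. A deletion takes $O^*(\sqrt s)$ time.

Given $u$, form a digraph from the arcs of $Y$ and one arc for each walk in the lists of $u$ and of the ends of arcs in $Y$. It has size $O^*(q)$. Compute its distances $D(\cdot)$ from $u$. Let $d(v)$ be the minimum of $D(g)+|R|$ over the walks $R\in\In(v)$, where $g$ is the hub of $R$. This is the length of a real walk. A shortest $u$-to-$v$ path splits at its arcs in $Y$ into paths that the labeling approximates. The lemma follows after rescaling $\eps$.
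\end{proof}

\subsection{The static structure}
For every power of two $\alpha\le2nN$ we construct the $\alpha$-layered graphs of $G_0$. Let $H$ be one of them, with spanning tree $T$. Triangulate its underlying simple graph. The duals of the edges outside $T$ form a spanning tree $T^*$ of the faces, of degree at most $3$. We decompose $T^*$ by recursively deleting a balanced edge. This gives a binary tree $\mathcal T_H$ of depth $O(\log n)$ whose nodes are subtrees of $T^*$.

The \emph{root paths} of an internal node $r$ are the two paths of $T$ from the root to the ends of the edge whose dual is deleted at $r$. Let $V_r$ be the set of non-root vertices that are incident to a face of $r$ and lie on no root path of a proper ancestor of $r$. Let $\Sep_r$ be the set of vertices of $V_r$ on the root paths of $r$.

\begin{lemma}\label{lem:regions}
The sets $\Sep_r$ partition the non-root vertices of $H$. Each of them consists of at most six disjoint directed paths of $T$, of length at most $\alpha$ each. Every non-root neighbor of a vertex of $V_r$ lies in $V_r$ or in $\Sep_{r'}$ for a proper ancestor $r'$ of $r$.
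\end{lemma}
\begin{proof}
The faces of $r$ are those on prescribed sides of the fundamental cycles used by its proper ancestors. A vertex of $V_r$ is on none of these cycles, so all its incident faces belong to $r$. Hence the sets $V_r$ at one depth are disjoint, and a neighbor of $V_r$ is in $V_r$ or on a root path of a proper ancestor.

The ancestors' root paths cover an initial part of each root path of $r$. By the previous paragraph, the rest of that path, apart from the root, lies in $V_r$. With Lemma~\ref{lem:layers} this gives the second claim, and it also gives the third. If $r$ is a single face, each of its vertices is on the fundamental cycle of one of its non-tree edges, so $V_r$ is empty. This gives the first claim.
\end{proof}

We call these directed paths \emph{separator paths}. For each of them we store its prefix lengths and, for each label on it, the sorted positions of that label.

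Next consider a node $r$ and a separator path $Q$ of a proper ancestor of $r$. We store, in their order on $Q$, the vertices of $Q$ that have an arc into $V_r$. For each $i$, divide this sequence into blocks of $2^i$ vertices. Form a graph from $H[V_r]$ by adding one unlabeled vertex per block, with the arcs from that block into $V_r$. This graph is a minor of $H$, so it is planar.

For each such graph we build a static vertex-labeled oracle. One may use~\cite{MS,LM}. To stay deterministic, we take the labeling of Theorem~\ref{thm:vv} and store, for each hub and label that occur together, the shortest walk from that hub in the $\In$ list of a vertex with that label. A query scans one $\Out$ list.

Any subpath $Q'$ of $Q$ corresponds to $O(\log n)$ blocks. So in $O^*(1)$ time we obtain a stretch-$(1+\eps)$ estimate $e(Q',r,\lambda)$ of the length of a shortest path in $H$ that starts on $Q'$, has all its other vertices in $V_r$, and ends in $V_r$ at a vertex with label $\lambda$. The sets $V_r$ at one depth are disjoint, so everything is built in $O^*(n)$ time.

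\subsection{Query$(u,\lambda)$}
Call a vertex \emph{dirty} if it is $u$, if its label changed during the phase, or if it is an end of an arc inserted or deleted during the phase. There are $O(q)$ dirty vertices. We prepare the estimates $d(\cdot)$ of Lemma~\ref{lem:source} for the source $u$, generate a set of candidate values, and return the smallest. First, $d(x)$ is a candidate for every dirty vertex $x$ whose current label is $\lambda$.

Then we process every $\alpha$ and every $\alpha$-layered graph $H$ that contains a dirty vertex. A node $r$ of $\mathcal T_H$ is \emph{active} if $V_r$ contains a dirty vertex. It is \emph{clean} if it is not active but its parent is. We split each separator path of an active node into \emph{windows}. Each dirty vertex is a window by itself, and the remaining subpaths are split greedily into windows of length at most $\eps\alpha$. All arcs of a window are still present in $G$.

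For each window $W$, and each multiple $\theta\le2\alpha$ of $\eps\alpha$ such that the last vertex of $W$ has $d\le\theta$, we do the following.
\begin{enumerate}
\item Find by binary search a vertex $p$ of $W$ with $d(p)\le\theta$ that either is the first vertex of $W$ or has a predecessor with $d>\theta$. This does not require $d$ to be monotone. Let $W'$ be the suffix of $W$ that starts at $p$.
\item If $W'$ contains a vertex with label $\lambda$ that is not dirty, add the candidate $\theta+\eps\alpha$.
\item For each clean node $r$ such that $H$ has an arc from $W$ into $V_r$, add the candidate $\theta+\eps\alpha+e(W',r,\lambda)$.
\end{enumerate}

\begin{lemma}
The query returns an estimate of $\delta_G(u,\lambda)$ with stretch $1+12\eps$.
\end{lemma}
\begin{proof}
Every vertex of $W'$ is within distance $\theta+\eps\alpha$ from $u$ in $G$. If $r$ is clean, the labels in $V_r$ and all arcs with an end in $V_r$ are unchanged. So no candidate is smaller than $\Delta=\delta_G(u,\lambda)$.

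Suppose that $\Delta$ is finite, and let $P$ be a shortest path from $u$ to a nearest vertex $x$ with label $\lambda$. If $x$ is dirty, the candidate $d(x)$ suffices. Otherwise take $\alpha$ with $\Delta\le\alpha<2\Delta$. The suffix of $P$ from its last dirty vertex is a path of $G_0$. By Lemma~\ref{lem:layers} it lies in some $\alpha$-layered graph $H$. Its first vertex is on a separator path of an active node. Let $z$ be its last vertex with this property, and let $W$ be the window of $z$.

Every vertex $y$ of $W$ from $z$ on satisfies
\[d(y)\le(1+\eps)(\delta_G(u,z)+\eps\alpha)\le\delta_G(u,z)+3\eps\alpha.\]
Let $\theta$ be the least multiple of $\eps\alpha$ that is at least the right-hand side. Then $W$ is processed with $\theta$, and any vertex of $W$ with $d>\theta$ precedes $z$. Hence $z\in W'$.

If $z=x$, step 2 adds a candidate. Otherwise the vertex after $z$ is in $V_r$ for some clean node $r$. By Lemma~\ref{lem:regions} and the choice of $z$, the rest of $P$ stays in $V_r$, and $W$ belongs to a proper ancestor of $r$. So step 3 adds a candidate with $e(W',r,\lambda)\le(1+\eps)(\Delta-\delta_G(u,z))$. In both cases the candidate is at most $\Delta+6\eps\alpha\le(1+12\eps)\Delta$.
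\end{proof}

\begin{lemma}
The query takes $O^*(q)$ time.
\end{lemma}
\begin{proof}
Fix $\alpha$. Each dirty vertex is in at most three layered graphs. So there are $O(q\log n)$ active and clean nodes, and $O(\eps^{-1}q\log n)$ windows. The windows are found by binary search on prefix lengths.

It remains to bound the number of pairs $(W,r)$ in step 3. In one graph $H$, the windows are disjoint subpaths of $T$, and the clean nodes are disjoint subtrees of $T^*$. The two trees, together with all vertex-face incidences, form a planar graph. For each pair $(W,r)$, some vertex of $W$ is incident to a face of $r$. Contracting the windows and the clean nodes shows that the pairs are edges of a simple planar graph. Their number is therefore linear in the number of windows and clean nodes.

To list the pairs, we go over each clean node $r$ and each of the $O(\log n)$ separator paths $Q$ of its ancestors. In the sequence stored for $r$ and $Q$, we repeatedly locate the window of the current vertex and jump to the first vertex after that window. Each window and each pair costs $O^*(1)$ time.
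\end{proof}

\subsection{Update}
An update marks at most two vertices as dirty, and an arc update is also passed to the structure of Lemma~\ref{lem:source}. At the end of a phase we compute a planar embedding of the current graph and rebuild everything in $O^*(n)$ time. Replacing $\eps$ by $\eps/12$, we obtain our main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a vertex-labeled directed planar graph with $n$ vertices and integer lengths in $[1,N]$, and let $\eps^{-1}$ and $\log N$ be at most $2^{O(\sqrt{\log n})}$. For every integer $q\in[1,n]$ there is a deterministic stretch-$(1+\eps)$ vertex-labeled distance oracle with worst-case query time $q\cdot n^{o(1)}$. It supports label changes, arc deletions and planarity-preserving arc insertions in $n^{1+o(1)}/q$ amortized time. Its construction time and space are $n^{1+o(1)}$.
\end{theorem}
Queries from a label to a vertex are handled by reversing all arcs.

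\section{Conclusion}
We have shown that, under arc updates, approximate nearest-label queries in directed planar graphs can be supported at the tradeoff that the reduction from OMv points to on forests. Our bounds have a subpolynomial overhead, and we do not know whether it can be made polylogarithmic. The reduction needs many labels, so it says nothing about Theorem~\ref{thm:vv}. We have not obtained subpolynomial update time for vertex-to-vertex queries in directed planar graphs, as is known in the undirected case. Another question is whether the tradeoff of Theorem~\ref{thm:main} can be achieved for exact distances to a label.

\end{document}
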